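\documentclass[aps,pra,10pt,notitlepage,twocolumn]{revtex4-2}
\usepackage{amsfonts,amssymb,amsmath,amsthm,bbold,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\braket}[2]{\langle#1|#2\rangle}
\newcommand{\proj}[1]{\ket{#1}\bra{#1}}
\newcommand{\identity}{\mathbb{1}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Encoded State Transfer: Arbitrary Networks and Bounded Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kay showed that a fixed network of $N$ spins, subject to a spectral condition, acquires perfect encoded state transfer when it is joined to its mirror image and extended by engineered chains. That construction adds $5N$ qubits and has no upper bound on its transfer time. We remove the mirror image and the spectral condition, and we bound the time. Whenever any amplitude can pass from input to output, two static chains totalling at most $2N+5$ qubits give perfect transfer in time $O(\tau N\log N)$, where $\tau$ is an explicit dwell time of the network. No control at the two ends, even if time dependent, transfers an excitation perfectly in a time less than $\tau$, and some networks require $\Omega(\tau N/\log N)$. If time is of no concern, $N+3$ added qubits always suffice, and for almost every chain the minimum is exactly $N+1$.
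\end{abstract}
\maketitle

\section{Introduction}

A network of coupled spins can carry a quantum state between distant parts of a device \cite{bose2003}. The transfer can be perfect if every coupling is engineered \cite{christandl2004,kay2010}, but a network that has already been built offers no such freedom. Kay proposed leaving the network alone, attaching engineered chains to it, and encoding across those chains \cite{kay2024,haselgrove2005}. The most general existence result that we know of is Theorem 2 of \cite{kay2022}. A network $B$ of $N$ spins is joined to a mirror copy of itself by a coupling $J'$ at its output vertex. If the matrices $C_\pm=B\pm J'\proj{N}$ have no common eigenvalue, two further chains of $2N$ qubits give perfect encoded transfer.

Several questions remain. An exact copy of an imperfect device is hard to obtain, so can we manage without it? Precisely which networks can be extended? How many qubits must be added? Above all, how long does the transfer take? The existence proof in \cite{kay2022} passes through limits that leave the time uncontrolled, and it is suggested there that the time is governed by the inverse of the smallest spectral gap.

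We address these questions for the unmirrored network.
\begin{enumerate}
\item Perfect encoded transfer can be arranged if and only if $\bra{N}B^j\ket{1}\neq0$ for some $j$.
\item The optimal transfer time lies between $\tau_B$ and $2000\,\tau_B(N+2)\ln(N+2)$, where $\tau_B$ is a dwell time computed from the resolvent of $B$. The upper bound uses at most $2N+5$ added qubits and does not involve the spectral gap. Its dependence on $N$ is the best possible up to logarithmic factors.
\item With no restriction on the time, $N+3$ added qubits suffice. For almost every chain, the minimum is $N+1$.
\end{enumerate}

Other work relaxes either the perfection of the transfer or the static Hamiltonian. Weak end couplings give approximate transfer \cite{wojcik2005,wojcik2007}, and suitable fields on a uniform chain give error $\epsilon$ in time $O(N/\epsilon)$ \cite{lippner2026}. Transfer through general networks with time-dependent control was studied in \cite{pemberton2010}. More recently, Deng \emph{et al.} \cite{deng2026} gave a criterion for prescribed drives to realise exact transfer through a multimode channel, with sharp bounds on time and channel occupation for a delay line. Semidefinite programs can certify lower bounds on the control time in individual instances \cite{naceur2026}. Our constructions are static and exact, and apply to every network for which transfer is possible.

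Section \ref{sec:basics} introduces the dwell time, and Sec.\ \ref{sec:pst} proves that it is a speed limit. In Sec.\ \ref{sec:technical}, we show that designing two unequal chains is still a linear problem, and state the central theorem. Section \ref{sec:existence} proves it, and Sec.\ \ref{sec:examples} gives examples. Sections \ref{sec:minimal} and \ref{sec:create} treat the smallest extensions and the creation of states. Three ideas are taken from \cite{kay2024,kay2022}: encoding against uncontrolled eigenvalues, designing chains by interpolation, and choosing the target eigenvalues in pairs.

\section{Mathematical Structure}\label{sec:basics}

Let $B$ be a real symmetric $N\times N$ matrix, $N\geq2$. Its input and output vertices, $\ket{e_1}=\ket{1}$ and $\ket{e_2}=\ket{N}$, are called the \emph{ports}. We write
$$
R(z)=(z\identity-B)^{-1},\qquad G_{ij}(z)=\bra{e_i}R(z)\ket{e_j},
$$
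and abbreviate $G_{12}$ to $g$. We call $B$ \emph{transmitting} if $g$ is not identically zero or, equivalently, if $\bra{N}B^j\ket{1}\neq0$ for some $j$. The hypothesis of \cite{kay2022} implies this. Indeed, if $g\equiv0$, the span of the vectors $B^j\ket{1}$ is an invariant subspace on which $C_+$ and $C_-$ agree.

An \emph{extension} is a set of new qubits, coupled to each other and to one port. The input and output extensions are never coupled to one another, and our constructions never alter $B$.

\subsection{Tridiagonal Matrices}

A \emph{chain} is a real symmetric tridiagonal matrix $A$ with positive couplings. As an extension, its first site is joined to the port with a strength $J>0$. Let $Q_A$ be the characteristic polynomial of $A$, and $P_A$ that of $A$ with its first site deleted. We need the following standard facts \cite{gladwell,gesztesy1997}.

\begin{lemma}\label{lem:chains}
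(i) A static extension of $L$ qubits is equivalent, by a change of basis within the extension, to a chain of at most $L$ qubits together with a decoupled block.

(ii) Let $Q$ be monic of degree $M$, and let $P$ have degree $M-1$ and positive leading coefficient. If their roots are real and strictly interlace, then $Q=Q_A$ and $P=J^2P_A$ for some chain $A$ and $J>0$.

(iii) A chain has simple eigenvalues $\lambda$. These, and the squared first components of the normalised eigenvectors (which are positive and sum to 1), are smooth coordinates on the set of chains. The first and last components of an eigenvector multiply to the product of the couplings divided by $Q_A'(\lambda)$.
\end{lemma}

We call a pair $(P,Q)$ as in (ii) \emph{admissible}. The decoupled block in (i) has constant population, so it is empty in any perfect transfer and may be discarded.

\subsection{Dwell Time}

For real $E$, call $\ket{\xi}\in\mathbb{C}^N$ \emph{stationary} if it satisfies the eigenvalue equation away from the ports,
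\begin{equation}\label{eq:stationary}
(E\identity-B)\ket{\xi}=u_1\ket{e_1}+u_2\ket{e_2},
\end{equation}
for some complex sources $u_i$. With $\xi_n=\braket{n}{\xi}$, the current entering at the input is
$$
I(\xi)=2\im(\bar\xi_1u_1)=-2\im\left(\bar\xi_1\bra{1}B\ket{\xi}\right).
$$
The ratio of stored probability to current is a dwell time, as in scattering theory \cite{smith1960,buttiker1983}. We minimise it.

\begin{definition}
For real $E\notin\spec(B)$, let $\tau(E)$ be the minimum of $\|\xi\|^2/|I(\xi)|$ over non-zero stationary states. The dwell time of the network is $\tau_B=\inf_E\tau(E)$.
\end{definition}

\begin{lemma}\label{lem:dwell}
Let $\Gamma_{ij}=\bra{e_i}R(E)^2\ket{e_j}$. Then
$$
\tau(E)=\frac{\sqrt{\det\Gamma}}{|g(E)|}.
$$
\end{lemma}
\begin{proof}
Write $(u_1,u_2)=a+ib$ with $a,b\in\mathbb{R}^2$. Since $\xi_1=G_{11}u_1+gu_2$, we have $|I|=2|g\det(a,b)|$. Also,
$$
\|\xi\|^2=\|\Gamma^{1/2}a\|^2+\|\Gamma^{1/2}b\|^2\geq2\sqrt{\det\Gamma}\,|\det(a,b)|.
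$$
The matrix $\Gamma$ is positive definite, and equality holds when $\Gamma^{1/2}a$ and $\Gamma^{1/2}b$ are orthogonal and of equal length.
\end{proof}

Thus $\tau_B$ is finite exactly when $B$ is transmitting. It is positive because $|I|\leq2\|B\|\|\xi\|^2$. A field on a port changes neither the stationary states nor their currents. As $\tau(E)$ is continuous, such a field leaves $\tau_B$ unchanged.

Our construction will initially depend on the larger quantity
$$
\tilde\tau(E)=\frac{\sqrt{\Gamma_{11}\Gamma_{22}}}{|g(E)|}.
$$
One extra qubit removes the difference. For $h\neq0$, let $B_h=B+h\proj{1}$. For $h\omega<0$, let $B^\omega$ be $B$ with a pendant qubit of field $\omega$, joined to the input with strength $\sqrt{-h\omega}$. The ports of $B^\omega$ are those of $B$.

\begin{lemma}\label{lem:pendant}
For $z\notin\spec(B_h)$, as $|\omega|\to\infty$,
$$
(z\identity-B^\omega)^{-1}\to(z\identity-B_h)^{-1}\oplus0.
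$$
For any $\tau'>\tau_B$, there are $h$, $\omega$ and $E$ such that the network $B^\omega$ has $\tilde\tau(E)<\tau'$.
\end{lemma}
\begin{proof}
Taking the Schur complement of the pendant qubit adds $-h\omega/(z-\omega)\to h$ to the input field. The other blocks of the inverse are $O(|\omega|^{-1/2})$, which proves the limit.

Choose $E$ with $\tau(E)<\tau'$, and set $s=h/(1-hG_{11})$. At $E$, the resolvent of $B_h$ is $R+sR\proj{1}R$. Its value of $\tilde\tau(E)$ is therefore
$$
\frac{\|R\ket{e_1}\|\,\|R\ket{e_2}+sgR\ket{e_1}\|}{|g|}.
$$
The minimum over real $s$ is $\sqrt{\det\Gamma}/|g|=\tau(E)$. All but at most two values of $s$ arise from some $h\neq0$, so some $B_h$ has $\tilde\tau(E)<\tau'$. Now take $|\omega|$ large.
\end{proof}

\section{Quantum State Transfer}\label{sec:pst}

Let $H$ be the matrix of the network together with its extensions. It describes the single excitation subspace of
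$$
\frac12\sum_{i<j}H_{ij}(X_iX_j+Y_iY_j)+\frac12\sum_iH_{ii}(\identity-Z_i).
$$
There is \emph{perfect encoded transfer} in time $t_0$ if a single-excitation state supported on the input extension evolves into one supported on the output extension. The ports do not count as part of either extension. The state with no excitations does not evolve, so this transfers a qubit.

\subsection{A Speed Limit}

For the lower bound we allow much more than static chains. Let the single-excitation Hamiltonian be $B+H_1(t)+H_2(t)$. Here $H_i(t)$ is any bounded, measurable, Hermitian control acting on extension $i$ and port $i$. The extensions may have any size, and the bound on the controls may be as large as desired.

\begin{theorem}\label{thm:limit}
Perfect encoded transfer under any such control requires $t_0\geq\tau_B$. It is impossible if $B$ is not transmitting.
\end{theorem}
\begin{proof}
Let $\ket{\xi(t)}$ be the part of the state $\ket{\Psi(t)}$ that lies in $B$, and let $u_i(t)=\bra{e_i}H_i(t)\ket{\Psi(t)}$. Then
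$$
i\frac{d}{dt}\ket{\xi}=B\ket{\xi}+u_1\ket{e_1}+u_2\ket{e_2}.
$$
The population of the input extension decreases at the rate $2\im(\bar\xi_1u_1)$, and this rate must integrate to 1.

Define $\ket{\hat\xi(E)}=(2\pi)^{-1/2}\int_0^{t_0}e^{iEt}\ket{\xi(t)}dt$, and similarly $\hat u_i$. As $\xi(0)=\xi(t_0)=0$, integration by parts shows that $\hat\xi(E)$ satisfies Eq.\ (\ref{eq:stationary}) with sources $\hat u_i(E)$. Plancherel's theorem gives
\begin{equation}\label{eq:flux}
\int I(\hat\xi(E))\,dE=1,\qquad\int\|\hat\xi(E)\|^2dE\leq t_0.
\end{equation}
Almost everywhere, $|I(\hat\xi)|\leq\|\hat\xi\|^2/\tau_B$, and $I(\hat\xi)=0$ if $g\equiv0$. Both claims follow.
\end{proof}

Time-integrated occupation plays a similar role in quantum query complexity \cite{belovs2023}.

\subsection{Encoding without Symmetry}

Now attach a static chain of $M=N+k$ qubits to each port, $k\geq1$, and call their far ends $\ket{\ell}$ and $\ket{r}$. The encoding of \cite{kay2024} avoids the eigenvectors that do not meet the perfect transfer conditions. Mirror symmetry can be replaced by one relation on each eigenvector that is kept.

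\begin{lemma}\label{lem:encode}
Suppose that $H$ has $2M$ distinct eigenvalues $\lambda$, with normalised eigenvectors and signs $\sigma_\lambda=\pm1$, such that
\begin{equation}\label{eq:conditions}
\braket{r}{\lambda}=c\,\sigma_\lambda\braket{\ell}{\lambda},\qquad e^{-i\lambda t_0}=\sigma_\lambda e^{i\phi},
\end{equation}
for real constants $c\neq0$ and $\phi$. Then a $k$-dimensional space of states transfers perfectly in time $t_0$.
\end{lemma}
\begin{proof}
The polynomial $W(z)=\det(z\identity-H)/\prod_\lambda(z-\lambda)$ has degree $N$. It vanishes at every other eigenvalue of $H$, and at any listed eigenvalue that is degenerate. So, for any multiple $p$ of $W$, we have $p(H)=\sum_\lambda p(\lambda)\proj{\lambda}$, and
$$
e^{-iHt_0}p(H)\ket{\ell}=c^{-1}e^{i\phi}p(H)\ket{r}.
$$
If $p\neq0$ has degree less than $M$, then $p(H)\ket{\ell}$ is a non-zero vector on the input chain, and $p(H)\ket{r}$ lies on the output chain. The multiples of $W$ of degree less than $M$ form a space of dimension $k$.
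\end{proof}

\section{Reconstructing two chains from partial spectral information}\label{sec:technical}

Once the chains differ, $\det(\lambda\identity-H)=0$ is bilinear in their polynomials. However, if we impose the first relation of Eq.\ (\ref{eq:conditions}) at the same time, the problem is linear again.

It helps to allow a rescaling and a shift at each port. For real $\alpha_i\neq0$ and $\beta_i$, we call
$$
F_{ij}(z)=\alpha_i\alpha_j\left(G_{ij}(z)-\beta_i\delta_{ij}\right)
$$
a \emph{normalisation} of $G$.

\begin{theorem}\label{thm:linear}
Let $(P_1,Q_1)$ and $(P_2,Q_2)$ be admissible, with $\deg Q_i=M$. Suppose that
\begin{equation}\label{eq:linear}
\begin{pmatrix}Q_1(\lambda)\\ \sigma_\lambda Q_2(\lambda)\end{pmatrix}
=F(\lambda)\begin{pmatrix}P_1(\lambda)\\ \sigma_\lambda P_2(\lambda)\end{pmatrix}
\end{equation}
at a set of real targets $\lambda\notin\spec(B)$. Then there are two chains of length $M$ for which every target is an eigenvalue of $H$, with $\braket{r}{\lambda}=c\,\sigma_\lambda\braket{\ell}{\lambda}$ for a common real $c\neq0$.
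\end{theorem}
\begin{proof}
Take the chains supplied by Lemma \ref{lem:chains}(ii). Rescaling the coupling to the port and shifting the field on the first site produces chains $A_i$ with
$$
J_i^2P_{A_i}=\alpha_i^2P_i,\qquad Q_{A_i}=Q_i+\alpha_i^2\beta_iP_i.
$$
Let $\ket{a_i}$ be the first column of the adjugate of $\lambda\identity-A_i$. Its first entry is $P_{A_i}(\lambda)$, and its last entry is the product of the couplings of $A_i$. The vector $(\lambda\identity-A_i)\ket{a_i}$ equals $Q_{A_i}(\lambda)$ on the first site and vanishes elsewhere.

Set $\gamma_1=1/\alpha_1$ and $\gamma_2=\sigma_\lambda/\alpha_2$. Place $\gamma_iJ_i\ket{a_i}$ on chain $i$, and place $R(\lambda)(u_1\ket{e_1}+u_2\ket{e_2})$ on $B$, where $u_i=\gamma_i\alpha_i^2P_i(\lambda)$. The eigenvalue equation holds on $B$ by construction. It holds on chain $i$ provided that the amplitude on port $i$ is $\gamma_iQ_{A_i}(\lambda)$, that is,
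$$
\sum_jG_{ij}(\lambda)u_j=\gamma_iQ_i(\lambda)+\beta_iu_i.
$$
Multiplied by $\alpha_i$, this is Eq.\ (\ref{eq:linear}). The amplitudes on the far ends are fixed non-zero multiples of $\gamma_1$ and $\gamma_2$, so their ratio is $c\,\sigma_\lambda$.
\end{proof}

With $2M$ targets, Eq.\ (\ref{eq:linear}) comprises $4M$ linear equations for $4M$ coefficients. For a mirror symmetric network, identical chains and $F=G$, it reduces to the interpolation problem of \cite{kay2022}. The task of the next section is to find targets that are not too closely spaced and for which the solution is admissible. This will prove our central result.

\begin{theorem}\label{thm:main}
Let $B$ be transmitting, let $k\geq1$, and put $M=N+k+1$. For every
$$
t_0\geq2000\,\tau_B\,M\ln M,
$$
there are static chains, of at most $M+1$ qubits at the input and $M$ qubits at the output, that perfectly transfer a $k$-dimensional space of single-excitation states in time $t_0$.
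\end{theorem}

Together with Theorem \ref{thm:limit}, the case $k=1$ gives the first two claims of the introduction, apart from the sharpness in $N$, which is shown in Sec.\ \ref{sec:sharp}.

\section{Existence}\label{sec:existence}

\begin{definition}
The passband $\mathcal{P}$ of a normalisation $F$ is the set of real $x\notin\spec(B)$ at which $|F_{11}(x)|$, $|F_{22}(x)|$ and $|F_{12}(x)-1|$ are all at most $1/10$. Its Lebesgue measure is $|\mathcal{P}|$.
\end{definition}

The pair pinning of \cite{kay2022} puts two targets around every eigenvalue of the central system, which is how the smallest gap enters. We also use pairs, but give the two members opposite signs and put them in the passband, where the network resembles a single coupling.

\subsection{Interlacing}

\begin{lemma}\label{lem:interlace}
Let $\delta>0$, and let $E_1<\dots<E_M$ be separated by at least $D\geq(20\ln M+21)\delta$. Suppose that all the targets $\lambda_n^\sigma=E_n+\sigma\delta$, with signs $\sigma=\pm1$, lie in $\mathcal{P}$. Then Eq.\ (\ref{eq:linear}) has a solution in which both pairs are admissible, with $\deg Q_i=M$.
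\end{lemma}
\begin{proof}
Let $T(z)=\prod_n(z-E_n)$, and parametrise the polynomials by
$$
\frac{P_i}{T}=\sum_n\frac{\delta\,p_{in}}{z-E_n},\qquad
\frac{Q_i}{T}=1+\sum_n\frac{\delta\,q_{in}}{z-E_n}.
$$
Collect the real unknowns $p_{in},q_{in}$ in a vector $v$, and use the maximum norm. The separation ensures that
$$
\sum_{j\neq n}\frac{\delta}{|\lambda_n^\sigma-E_j|}\leq\frac{2\delta}{D-\delta}(1+\ln M)\leq\frac1{10}.
$$
Hence, at $\lambda_n^\sigma$,
\begin{equation}\label{eq:local}
\left|\frac{\sigma P_i}{T}-p_{in}\right|\leq\frac{\|v\|}{10},\quad
\left|\frac{Q_i}{T}-1-\sigma q_{in}\right|\leq\frac{\|v\|}{10}.
\end{equation}

With $i'=3-i$, Eq.\ (\ref{eq:linear}) reads $Q_i=F_{ii}P_i+\sigma F_{12}P_{i'}$. After division by $T$, it takes the form
$$
p_{i'n}-\sigma q_{in}=1+e_{in\sigma}(v),
$$
where $e_{in\sigma}$ is linear. By Eq.\ (\ref{eq:local}) and the definition of $\mathcal{P}$,
$$
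|e_{in\sigma}(v)|\leq\left(\frac2{10}+\frac2{10}\cdot\frac{11}{10}\right)\|v\|=0.42\|v\|.
$$
Half the sum and half the difference of the equations for $\sigma=\pm1$ give the equivalent system $v=v_0+\mathsf{K}v$. Here $\|\mathsf{K}\|\leq0.42$, and $v_0$ has every $p_{in}=1$ and every $q_{in}=0$. There is a unique solution, with $\|v\|\leq1/0.58$ and $\|v-v_0\|\leq0.42/0.58$.

By Eq.\ (\ref{eq:local}), both $\sigma P_i/T$ and $Q_i/T$ lie within $0.52/0.58$ of 1 at every target, so they are positive. Since $T$ changes sign across $(\lambda_n^-,\lambda_n^+)$, each of these $M$ intervals contains a root of $Q_i$. Since $T$ keeps its sign on $[\lambda_n^+,\lambda_{n+1}^-]$, the interior of each of these $M-1$ intervals contains a root of $P_i$. This accounts for all the roots, and they strictly interlace. The leading coefficient of $P_i$ is $\delta\sum_np_{in}>0$.
\end{proof}

\subsection{Transfer Speed}

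The measure of the passband determines how large we can make $\delta$.

\begin{lemma}\label{lem:time}
Suppose that some normalisation has $|\mathcal{P}|\geq w>0$, and let $M=N+k$ with $k\geq1$. For every $t_0\geq98M\ln M/w$, there are two chains of length $M$ that perfectly transfer a $k$-dimensional space in time $t_0$.
\end{lemma}
\begin{proof}
Set $\delta=\pi/(2t_0)$, $m=\lceil5\ln M\rceil+6$ and $D=4m\delta$.

The passband is bounded because $F_{12}\to0$ at infinity. Each $F_{ij}$ is a non-constant rational function of degree at most $N$. The boundary points of $\mathcal{P}$ are eigenvalues of $B$ or solutions of the six equations $F_{ii}=\pm1/10$ and $F_{12}=1\pm1/10$, so there are at most $7N$ of them. Up to finitely many points, $\mathcal{P}$ is thus a union of at most $7N$ open intervals.

Let $\mathcal{P}'$ be the set of $E$ for which both $E\pm\delta\in\mathcal{P}$. Then $|\mathcal{P}'|\geq w-14N\delta$. Since $M\geq3$,
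\begin{align*}
MD+14N\delta&\leq\delta M(20\ln M+42)\\
&\leq\frac{31\pi M\ln M}{t_0}\leq w,
\end{align*}
and so $|\mathcal{P}'|\geq MD$. Averaged over $E_0\in[0,D)$, the number of points of $E_0+D\mathbb{Z}$ in $\mathcal{P}'$ is $|\mathcal{P}'|/D$. Some $E_0$ therefore provides $M$ such points, which we take as $E_1,\dots,E_M$.

Lemma \ref{lem:interlace} and Theorem \ref{thm:linear} now supply the chains. As $Dt_0=2\pi m$, we have $e^{-i\lambda_n^\sigma t_0}=-i\sigma e^{-iE_0t_0}$, and Lemma \ref{lem:encode} applies.
\end{proof}

We still need a wide passband. Weakly coupled modes can put poles of $G$ arbitrarily close to the energy at which $\tau(E)$ is small, so a Taylor expansion will not do. We use Boole's identity \cite{boole1857}, which is insensitive to where the poles are. For real $s_j$, weights $\mu_j\geq0$ and $y>0$,
\begin{equation}\label{eq:boole}
\Bigg|\bigg\{s\in\mathbb{R}:\bigg|\sum_j\frac{\mu_j}{s_j-s}\bigg|>y\bigg\}\Bigg|=\frac2y\sum_j\mu_j.
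\end{equation}

\begin{lemma}\label{lem:band}
For any real $E\notin\spec(B)$ with $g(E)\neq0$, there is a normalisation with $|\mathcal{P}|\geq1/(20\tilde\tau(E))$.
\end{lemma}
\begin{proof}
Choose $\beta_i=G_{ii}(E)$ and $\alpha_i^2=\tilde\tau/\Gamma_{ii}$, with signs such that $\alpha_1\alpha_2g(E)=1$. Then $F_{ii}(E)=0$ and $F_{12}(E)=1$. Let $\eta_j$ be the eigenvalues of $B$, and substitute $s=1/(x-E)$ and $s_j=1/(\eta_j-E)$. We find
$$
\frac1{x-\eta_j}-\frac1{E-\eta_j}=\frac{1}{(E-\eta_j)^2}\,\frac1{s_j-s}.
$$
For any $b\in\mathbb{R}^2$, it follows that $b^T(F(x)-F(E))b$ is a sum of the form in Eq.\ (\ref{eq:boole}), with total weight
$$
\mu(b)=\left\|R(E)\left(b_1\alpha_1\ket{e_1}+b_2\alpha_2\ket{e_2}\right)\right\|^2.
$$
We have $\mu(1,0)=\mu(0,1)=\tilde\tau$ and $\mu(1,1)+\mu(1,-1)=4\tilde\tau$.

Apply Eq.\ (\ref{eq:boole}) with $y=1/10$ to the first two vectors, and with $y=1/5$ to the last two. The four exceptional sets have total measure $80\tilde\tau$. Outside them, every entry of $F(x)-F(E)$ is at most $1/10$ in modulus, because the off-diagonal entry is a quarter of the difference of the last two forms.

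Finally, $|dx|=|ds|/s^2$. The measure that survives in $x$ is least when the exceptional set is an interval centred on $s=0$. Hence
$$
|\mathcal{P}|\geq\int_{|s|>40\tilde\tau}\frac{ds}{s^2}=\frac1{20\tilde\tau}.
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:pendant}, one pendant qubit gives a network of $N+1$ qubits with $\tilde\tau(E)<1.02\,\tau_B$. By Lemma \ref{lem:band}, that network has a passband of measure at least $1/(20.4\,\tau_B)$. Apply Lemma \ref{lem:time} to it, with $M=N+1+k$, noting that $98\times20.4<2000$. The pendant qubit and the input chain together form an extension of $M+1$ qubits, which Lemma \ref{lem:chains}(i) converts to a single chain.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Shared eigenvalues}

Take a uniform path of three vertices, with the input at one end and the output in the middle. The vector $(1,0,-1)$ has support on the input and is an eigenvector of both $C_+$ and $C_-$, with eigenvalue 0, for every $J'$. The theorem of \cite{kay2022} does not apply, but the network is transmitting. That paper observed through examples that a shared eigenvalue sometimes prevents transfer and sometimes does not. Whether $g$ vanishes identically decides between the two.

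\subsection{The uniform chain}

Let $B$ be the chain with unit couplings and no fields. A plane wave $\xi_n=e^{in\theta}$ has $\|\xi\|^2=N$ and $|I|=2|\sin\theta|$, so $\tau_B\leq N/2$. Conversely, a stationary state carries the same current on every bond, so $|I|\leq|\xi_n|^2+|\xi_{n+1}|^2$ for all $n$. Hence $\tau_B\geq\lfloor N/2\rfloor$.

Here it is better to apply Lemma \ref{lem:time} directly. At $x=2\cos\theta$,
\begin{align*}
G_{11}=G_{22}&=\cos\theta-\sin\theta\cot((N+1)\theta),\\
g&=\sin\theta/\sin((N+1)\theta).
\end{align*}
Take $F=G$. Then $x\in\mathcal{P}$ whenever $|\theta-\pi/2|\leq1/25$ and $(N+1)\theta$ is within $1/25$ of $\pi/2$ modulo $2\pi$. The measure of this set tends to a positive constant as $N\to\infty$. Two chains of $N+1$ qubits therefore give perfect transfer in time $O(N\log N)$, within a logarithm of the speed limit. For comparison, \cite{kay2022} reports $O(N^2)$ for pair pinning, while the faster solutions of \cite{kay2024} were found numerically, without a guarantee of existence.

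\subsection{Small spectral gaps}

Add a field of strength 2 to the first site of the uniform chain. For fixed $J'$, the vector $\sum_n2^{-n}\ket{n}$ satisfies the eigenvalue equations of both $C_+$ and $C_-$ at energy $5/2$, up to an error $O(2^{-N})$. The mirrored system thus has a gap $\Delta=O(2^{-N})$. The lower bound $\pi/\Delta$ given in \cite{kay2022} for its own construction is then exponential in $N$. A field on a port does not change $\tau_B$, so Theorem \ref{thm:main} gives perfect transfer in time $O(N^2\log N)$.

More generally, the logarithm of the optimal transfer time is $\ln\tau_B+O(\ln N)$. If perfect transfer through a disordered chain is exponentially slow, $\tau_B$ gives the exponent.

\subsection{A nearly linear overhead is necessary}\label{sec:sharp}

\begin{lemma}
There are arbitrarily large transmitting networks for which every protocol allowed in Theorem \ref{thm:limit} takes time $\Omega(\tau_BN/\log N)$.
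\end{lemma}
\begin{proof}
Join the ports by a uniform path with $d\geq1$ interior vertices, the first of which is vertex 2. Attach $n=2^d$ pendant vertices to the input, with coupling $\kappa>0$ and distinct fields in $[-1,1]$. Then $N=2^d+d+2$. As $\kappa\to0$, $\tau(E)$ tends to its value for the bare path at all but finitely many $E$. We may therefore fix $\kappa$ such that $\tau_B\leq d+2$.

Suppose that transfer is perfect at some $t_0\leq n/22$. In a stationary state at an energy other than the pendant fields, the pendant amplitudes are real multiples of $\hat\xi_1$, so $I=-2\im(\overline{\hat\xi_1}\hat\xi_2)$. We bound the first integral of Eq.\ (\ref{eq:flux}) in two parts.

The rows of Eq.\ (\ref{eq:stationary}) for the pendant vertices force $\hat\xi_1$ to vanish at all $n$ pendant fields. Its $n$th derivative is at most $t_0^{n+1}/\sqrt{2\pi}$ in modulus. For $|E|\leq3$, the remainder bound for polynomial interpolation and $n!\geq(n/e)^n$ give
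$$
|\hat\xi_1(E)|\leq\frac{4^nt_0^{n+1}}{\sqrt{2\pi}\,n!}\leq\frac{2^{-n}t_0}{\sqrt{2\pi}}.
$$
By Cauchy--Schwarz, these energies contribute at most $2t_0^{3/2}2^{-n}<1/2$.

For $|E|>3$, the three-term recurrence shows that the characteristic polynomial of the interior path is at least $2^d$ in modulus. Solving for the interior amplitudes gives $\hat\xi_2=a\hat\xi_1+b\hat\xi_N$, with $a$ real and $|b|\leq2^{-d}$. So $|I|\leq2^{-d}\|\hat\xi\|^2$, and these energies contribute at most $2^{-d}t_0\leq1/22$.

The total is less than 1, contradicting Eq.\ (\ref{eq:flux}). Hence $t_0>2^d/22$.
\end{proof}

\section{Minimal Extensions}\label{sec:minimal}

We now set aside the transfer time and minimise the number of added qubits. Weak resonant couplings are a familiar route to approximate transfer \cite{wojcik2005,wojcik2007}. We will use further resonant qubits to cancel the error exactly.

\begin{lemma}\label{lem:weak}
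Let $H=H_0+\epsilon V$, where $H_0=\sum_j\eta_j\Pi_j$ is a spectral decomposition with distinct $\eta_j$. Put $U=e^{iH/\epsilon}$ and $U_j=e^{i\eta_j/\epsilon}e^{i\Pi_jV\Pi_j}\Pi_j$. Uniformly over bounded Hermitian $V$, we have $U=\sum_jU_j+O(\epsilon)$ and, for $j\neq l$,
$$
\Pi_jU\Pi_l=\epsilon\,\frac{U_jV\Pi_l-\Pi_jVU_l}{\eta_j-\eta_l}+O(\epsilon^2).
$$
\end{lemma}
\begin{proof}
Since $e^{iHt}$ commutes with $H$,
$$
(\eta_j-\eta_l)\Pi_je^{iHt}\Pi_l=\epsilon\,\Pi_j[e^{iHt},V]\Pi_l.
$$
The off-diagonal blocks are thus $O(\epsilon)$ at all times. The block $Y=\Pi_je^{iHt}\Pi_j$ then obeys $\dot Y=i(\eta_j+\epsilon\Pi_jV\Pi_j)Y+O(\epsilon^2)$. Integrating to $t=1/\epsilon$ proves the first claim. Substituting that into the displayed identity proves the second.
\end{proof}

Let $\eta_j$ be a simple eigenvalue of the network, with real eigenvector $\ket{\eta_j}$ and port amplitudes $x_j=\braket{1}{\eta_j}\neq0$ and $y_j=\braket{N}{\eta_j}$. Its \emph{partner} is a new qubit $\ket{j'}$ of field $\eta_j+\epsilon d_j$, joined to the input with strength $\epsilon c_j/x_j$. If no other qubit is resonant with them, the two states form a block of Lemma \ref{lem:weak}, and $\bra{\eta_j}U_j\ket{\eta_j}=e^{i\eta_j/\epsilon}f(c_j,d_j)$, where
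$$
f(c,d)=e^{id/2}\left(\cos\nu-\frac{id}{2\nu}\sin\nu\right),\quad\nu^2=c^2+\frac{d^2}4.
$$
At $d=0$,
$$
f=\cos c,\quad\partial_cf=-\sin c,\quad\partial_df=\frac i2\left(\cos c-\frac{\sin c}c\right).
$$
As a map from $\mathbb{R}^2$ to $\mathbb{C}$, $f$ therefore has an invertible Jacobian at $(c,0)$ for all $0<c<\pi$.

We also use a standard consequence of Brouwer's fixed point theorem. If a smooth map $\mathbb{R}^n\to\mathbb{R}^n$ has a zero with invertible Jacobian, then every continuous map that is uniformly close enough to it, on a fixed ball about that point, also has a zero.

\begin{theorem}\label{thm:size}
For almost every chain $B$ of $N$ qubits, with ports at its ends, the least total size of static extensions that give perfect encoded transfer is $N+1$.
\end{theorem}
\begin{proof}[Proof that $N+1$ suffice]
The argument applies to any network that has a simple spectrum, has every $x_jy_j\neq0$, and has a unique largest ratio $|x_j/y_j|$, which we label $j=1$. Almost every chain qualifies by Lemma \ref{lem:chains}(iii), since $|x_j/y_j|\propto x_j^2|Q_B'(\eta_j)|$ and ties lie on hypersurfaces.

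Give each eigenvector a partner. Attach one qubit $\ket{o}$ to the output, with field $\eta_1+\epsilon d_0$ and coupling $\epsilon c_0/y_1$. In the basis $\ket{o},\ket{\eta_1},\ket{1'}$, the block $\Pi_1V\Pi_1$ is
$$
K=\begin{pmatrix}d_0&c_0&0\\c_0&0&c_1\\0&c_1&d_1\end{pmatrix}.
$$
The state $U\ket{o}$ evolves to $\ket{o}$ in time $1/\epsilon$, so it is enough to make $U\ket{o}$ lie on the partners. We therefore seek a common zero of $\bra{o}U\ket{o}$, $\bra{\eta_1}U\ket{o}$ and, for $j\geq2$, $(\eta_j-\eta_1)\bra{\eta_j}U\ket{o}/\epsilon$. These are $N+1$ complex functions of $2N+2$ real parameters.

By Dirichlet's simultaneous approximation theorem, there is a sequence $\epsilon\to0$ along which every $e^{i\eta_j/\epsilon}\to1$. Along it, Lemma \ref{lem:weak} shows that our functions converge, uniformly on bounded sets, to
\begin{align*}
\Phi_0&=\bra{o}e^{iK}\ket{o},\qquad\Phi_1=\bra{\eta_1}e^{iK}\ket{o},\\
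\Phi_j&=c_0\frac{y_j}{y_1}\left(f(c_j,d_j)-\Phi_0\right)-c_1\frac{x_j}{x_1}\bra{1'}e^{iK}\ket{o}.
\end{align*}
Set every $d_j=0$ and $c_0=c_1=\pi/\sqrt2$. Then
$$
e^{isK}\ket{o}=\cos^2\frac{\pi s}2\ket{o}+\frac{i\sin\pi s}{\sqrt2}\ket{\eta_1}-\sin^2\frac{\pi s}2\ket{1'},
$$
so $\Phi_0=\Phi_1=0$. The other $\Phi_j$ vanish if $\cos c_j=-x_jy_1/(x_1y_j)$. By our choice of the label 1, this has a solution $c_j\in(0,\pi)$.

Under a variation of the parameters, denoted by a dot, the derivative of $e^{iK}$ is $i\int_0^1e^{i(1-s)K}\dot Ke^{isK}ds$. At our zero, this gives
\begin{align*}
\dot\Phi_0&=\frac{\sqrt2}\pi(\dot c_1-\dot c_0)+\frac i8(\dot d_0+\dot d_1),\\
\dot\Phi_1&=\frac{\dot d_1-\dot d_0}{\sqrt2\,\pi}-\frac i2(\dot c_0+\dot c_1),
\end{align*}
which is an invertible real $4\times4$ block. The full Jacobian is block triangular, and its other diagonal blocks are non-zero multiples of the Jacobian of $f$. It is invertible, so an exact zero exists for small enough $\epsilon$ in the sequence.
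\end{proof}

\begin{proof}[Proof that $N+1$ are necessary]
By Lemma \ref{lem:chains}(i), we may take the extensions to be chains, of lengths $L_1,L_2\geq1$. Assume that $L_1+L_2\leq N$. The whole of $H$ is now a chain. The input and output states can be written as $p(H)\ket{\ell}$ and $q(H)\ket{r}$, for non-zero complex polynomials with $\deg p<L_1$ and $\deg q<L_2$. Perfect transfer means that
$$
e^{-i\lambda t_0}p(\lambda)=\rho_\lambda q(\lambda)\qquad\forall\lambda\in\spec(H),
$$
where $\rho_\lambda=\braket{r}{\lambda}/\braket{\ell}{\lambda}$ is real and non-zero. By Lemma \ref{lem:chains}(iii), $\braket{\ell}{\lambda}^2\propto1/|\rho_\lambda Q_H'(\lambda)|$. So $H$ is a smooth function of the pairs $(\lambda,|\rho_\lambda|)$, and is unaffected by a common rescaling of the $\rho_\lambda$.

Suppose that exactly $j$ eigenvalues are roots of $p$, and hence of $q$. Cancel these $j$ linear factors from both, and let $\tilde p,\tilde q$ be the quotients, scaled to be monic. After a common positive rescaling of the $\rho_\lambda$, every other eigenvalue satisfies
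\begin{equation}\label{eq:rho}
\rho_\lambda=e^{i(\phi-\lambda t_0)}\tilde p(\lambda)/\tilde q(\lambda)
\end{equation}
for a fixed real $\phi$. Take as parameters the coefficients of $\tilde p$ and $\tilde q$, the values $\phi$ and $t_0$, and the $j$ exceptional pairs $(\lambda,|\rho_\lambda|)$. The number of real parameters is at most
$$
2(L_1+L_2-2-2j)+2+2j\leq2N-2.
$$

As $\rho_\lambda$ is real, each non-exceptional eigenvalue is a real zero of
$$
x\mapsto\im\left(e^{i(\phi-xt_0)}\tilde p(x)\overline{\tilde q(x)}\right).
$$
This function is real analytic in $x$ and in the parameters, and it is not identically zero in $x$ because $t_0>0$. Each of its zeros is thus a simple zero of the function or of one of its $x$-derivatives. By the implicit function theorem, all such zeros lie on countably many smooth graphs over open sets of parameters. A choice of graph for each eigenvalue, together with Eq.\ (\ref{eq:rho}), determines $H$ and its block $B$ smoothly.

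There are countably many choices of lengths, degrees and graphs. The chains $B$ in question therefore lie in countably many smooth images of open sets of dimension at most $2N-2$. This is a null set in the $(2N-1)$-dimensional space of chains.
\end{proof}

\section{Creating States}\label{sec:create}

The extension designed for transfer in \cite{kay2022} also creates states inside $B$ with arbitrary accuracy, although generically never exactly. If the extension may depend on the target, exact creation is possible. Let $\mathcal{K}$ be the span of the vectors $B^j\ket{1}$, $j\geq0$, and let $n\leq N$ be its dimension.

\begin{theorem}\label{thm:create}
A single-excitation state $\ket{\psi}$ of the network can be created exactly, from a state on a static extension at the input alone, if and only if $\ket{\psi}\in\mathcal{K}$. A chain of at most $n+1$ qubits suffices.
\end{theorem}
\begin{proof}
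The complement $\mathcal{K}^\perp$ is invariant and decoupled from any such extension, which proves necessity. For sufficiency, restrict to $\mathcal{K}$. There, $\ket{1}$ is cyclic for $B$ and for every $B_h$, so their spectra are simple and all their eigenvectors overlap $\ket{1}$.

For $h\neq0$, it follows that an eigenvalue $\lambda$ of $B_h$ is not one of $B$. It has eigenvector $R(\lambda)\ket{1}$ and satisfies $hG_{11}(\lambda)=1$. The rational function $\bra{\psi}R(z)\ket{1}$ is not identically zero, and each of its finitely many zeros is an eigenvalue for at most one $h$. We can thus fix $h$ such that $\ket{\psi}$ overlaps every eigenvector of $B_h$.

Add the pendant qubit $\ket{a}$ of Lemma \ref{lem:pendant}. As $|\omega|\to\infty$, convergence of the resolvent implies that $n$ eigenvectors $\ket{\eta_1},\dots,\ket{\eta_n}$ of $B^\omega$ tend to those of $B_h$. The remaining one, $\ket{\eta_0}$, tends to $\ket{a}$. Give partners to the first $n$.

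The state $U\ket{\psi}$ evolves to $\ket{\psi}$ in time $1/\epsilon$. It lies on the partners and $\ket{a}$ if
$$
\bra{\eta_j}U\ket{\psi}=\frac{\braket{\eta_j}{a}}{\braket{\eta_0}{a}}\bra{\eta_0}U\ket{\psi},\qquad j=1,\dots,n.
$$
By Lemma \ref{lem:weak}, the left side is $e^{i\eta_j/\epsilon}\braket{\eta_j}{\psi}f(c_j,d_j)+O(\epsilon)$. As $|\omega|\to\infty$, the right side tends to zero uniformly over all unitaries $U$, while $|\braket{\eta_j}{\psi}|$ has a positive limit. Take $|\omega|$ large, and then $\epsilon$ small. The equations become an arbitrarily small continuous perturbation of $f(c_j,d_j)=0$. That system has a zero with invertible Jacobian at $c_j=\pi/2$, $d_j=0$, so an exact solution exists. Lemma \ref{lem:chains}(i) turns the $n+1$ new qubits into a chain.
\end{proof}

This also covers the networks that Theorem \ref{thm:size} omits, at a cost of two more qubits.

\begin{corollary}\label{cor:all}
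Every transmitting network has perfect encoded transfer from a chain of at most $N+2$ qubits at the input to a single qubit at the output.
\end{corollary}
\begin{proof}
Attach $\ket{o}$ to the output with unit coupling and field $\omega'$. By Theorem \ref{thm:create}, it is enough that $\ket{o}$ lies in the space $\mathcal{K}$ of this enlarged network. If it does not, there is a real eigenvector $\ket{\xi}+\ket{o}$ with $\xi_1=0$. Its eigenvalue $\lambda$ satisfies
$$
(\lambda\identity-B)\ket{\xi}=\ket{N},\qquad\omega'=\lambda-\xi_N.
$$
Either $\lambda\in\spec(B)$ or $g(\lambda)=\xi_1=0$, so $\lambda$ belongs to a finite set that is independent of $\omega'$. Moreover, $\lambda$ determines $\xi_N$, because two real solutions of the first equation have $\xi_N=\bra{\xi'}(\lambda\identity-B)\ket{\xi}=\xi'_N$. Only finitely many values of $\omega'$ fail.
\end{proof}

The state arrives on one qubit, so no decoding is needed. The mirror copy in \cite{kay2022} also doubles the distance travelled. If that is wanted, the corollary may be applied to the mirrored network, where it adds at most $2N+3$ qubits in place of $4N$.

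\section{Conclusions \& Future Work}

A fixed spin network can be given perfect encoded transfer whenever any amplitude can cross it, with no copy of the network and no condition on its spectrum. Two static chains, totalling at most $2N+5$ qubits, come within a factor $O(N\log N)$ of the fastest single-excitation protocol that any control at the ports could achieve. The relevant time scale is the dwell time $\tau_B$, which can be exponentially shorter than the inverse gap that limits the construction of \cite{kay2022}. The number of added qubits can be reduced to $N+3$ in all cases, and to the optimal $N+1$ for almost every chain.

The worst-case ratio of the optimal time to $\tau_B$ lies between orders $N/\log N$ and $N\log N$, and we have not closed that gap or optimised the constant in Theorem \ref{thm:main}. Our smallest extensions have no bound on their transfer time, so it is open whether the two optimisations can be combined. We have also placed no limit on the strengths within the extensions, and the pendant qubit of Lemma \ref{lem:pendant} may need a large field and coupling. For an experiment, the next step is to determine how limited strength and finite precision change these bounds.

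\end{document}
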